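\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Product Structure for Graphs on Surfaces:\\ Smaller Cliques and More Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Distel, Hickingbotham, Huynh and Wood [DMTCS 2022] showed that every graph of Euler genus $g$ is contained in $H\boxtimes P\boxtimes K_{\max\{2g,3\}}$, where $P$ is a path and $H$ is planar with treewidth at most 3. We strengthen this in two ways. First, under the same conditions on $H$, we reduce the order of the clique to $\frac34g+O(1)$, and we obtain similar savings for framed graphs. Second, we show that treewidth 3 suffices for any bounded number of crossings per edge: every $(g,k)$-planar graph is contained in $H\boxtimes P\boxtimes K_{O(k(g+k))}$ for some graph $H$ of treewidth at most 3. This treewidth is optimal, and the best previous bound independent of $k$ was $963\,922\,179$. The order of the clique is optimal up to a constant factor when $g\geq k$.
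\end{abstract}

How simple can the factors be, if a graph drawn on a surface is to be found inside a strong product\footnote{The \emph{strong product} $A\boxtimes B$ has vertex set $V(A)\times V(B)$. Two distinct vertices are adjacent if they are equal or adjacent in each coordinate. A graph is \emph{contained} in $X$ if its underlying simple graph is isomorphic to a subgraph of $X$.}? Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood~\cite{DJMMUW} showed that every planar graph is contained in $H\boxtimes P\boxtimes K_3$, where $P$ is a path and $H$ is planar with treewidth\footnote{A graph has \emph{treewidth} at most $t$ if it is a subgraph of a chordal graph with no clique on $t+2$ vertices. Gluing two graphs of treewidth at most $t$ along a common clique preserves this property.} at most 3. For other surfaces\footnote{The sphere with $h$ handles and $c$ cross-caps has \emph{Euler genus} $2h+c$. The Euler genus of a graph is the least Euler genus of a surface in which it embeds.}, the strongest known statement of this form is due to Distel, Hickingbotham, Huynh and Wood.

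\begin{thm}[\cite{DHHW}]\label{old}
A graph of Euler genus $g$ is contained in $H\boxtimes P\boxtimes K_{\max\{2g,3\}}$, where $P$ is a path and $H$ is planar with treewidth at most $3$.
\end{thm}

The treewidth cannot be lowered, even for planar graphs and with an arbitrarily large fixed clique~\cite{DJMMUW}. It remains possible to shrink the clique or to enlarge the class of graphs, and we do both. All constants hidden by $O(\cdot)$ are absolute.

\begin{thm}\label{genus}
A graph of Euler genus $g$ is contained in $H\boxtimes P\boxtimes K_\ell$, where $P$ is a path, $H$ is planar with treewidth at most $3$, and $\ell\leq\frac34g+O(1)$.
\end{thm}

The additive constant in our proof is large, so Theorem~\ref{genus} beats Theorem~\ref{old} only for large $g$. On orientable surfaces we also get a saving at every positive genus, replacing $K_{4h}$ by $K_{3h}$. In particular, toroidal graphs satisfy the same statement as planar graphs.

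\begin{thm}\label{orientable}
A graph that embeds in the sphere with $h\geq1$ handles is contained in $H\boxtimes P\boxtimes K_{3h}$, where $P$ is a path and $H$ is planar with treewidth at most $3$.
\end{thm}

Theorem~\ref{old} is a special case of a result on framed graphs. Let $M$ be a loopless multigraph embedded in a surface of Euler genus at most $g$, such that every face is a disc bounded by a cycle. For $d\geq3$, form $M^{(d)}$ by making the vertices of each face of length at most $d$ pairwise adjacent. Such a graph is \emph{$(g,d)$-framed}. The clique obtained for these graphs in \cite{DHHW} has order $\max\{2g\floor{d/2},\,d+3\floor{d/2}-3\}$, and Bekos et al.~\cite{BDHK} improved this when $g=0$. We halve the coefficient of $g$.

\begin{thm}\label{framed}
A $(g,d)$-framed graph is contained in $H\boxtimes P\boxtimes K_\ell$, where $P$ is a path, $H$ is planar with treewidth at most $3$, and $\ell\leq\floor{d/2}\,(g+O(d^2))$.
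\end{thm}

Every $(g,d)$-map graph is contained in a $(g,d)$-framed graph~\cite[Lemma~11]{DHHW}, so the same bound holds for map graphs.

A graph is \emph{$(g,k)$-planar} if it can be drawn in a surface of Euler genus at most $g$ with at most $k$ crossings on each edge and no three edges crossing at one point. Every $(g,1)$-planar graph on at least three vertices is contained in a $(g,4)$-framed graph~\cite[Lemma~12]{DHHW}. So for $k=1$, Theorem~\ref{framed} reduces the clique of~\cite{DHHW} from $\max\{4g,7\}$ to $2g+O(1)$.

For general $k$, the known treewidth bounds are far from 3. Dujmovi\'c, Morin and Wood~\cite{DMW23} obtained treewidth $\binom{k+4}{3}-1$ with a clique of order $O((g+1)k^2)$, and Hickingbotham and Wood~\cite{HW} improved the constant in the latter. Distel, Hickingbotham, Seweryn and Wood~\cite{DHSW} then made the treewidth independent of $k$, at the price of a larger clique. Their bound is $963\,922\,179$ in general and $15\,288\,899$ in the plane. We show that the correct value is 3.

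\begin{thm}\label{kplanar}
For $g\geq0$ and $k\geq1$, a $(g,k)$-planar graph is contained in $H\boxtimes P\boxtimes K_\ell$, where $P$ is a path, $H$ has treewidth at most $3$, and $\ell=24(4k+1)(g+16k+7)$.
\end{thm}

Here we do not claim that $H$ is planar. Some $(g,k)$-planar graphs have layered treewidth $\Omega((g+1)(k+1))$~\cite{DEW}, whereas $H\boxtimes P\boxtimes K_\ell$ has layered treewidth at most $4\ell$. Thus $\ell$ must be linear in $g$ in Theorem~\ref{genus}, and $\ell$ is optimal up to a constant factor in Theorem~\ref{kplanar} when $g\geq k$. Theorem~\ref{kplanar} also applies to fixed powers of bounded-degree graphs on a surface, since these can be drawn with boundedly many crossings per edge. Treewidth 3 was recently obtained for bounded-degree graphs excluding a minor~\cite{DHMW}. That result does not cover $(g,k)$-planar graphs, which have unbounded degree and arbitrarily large complete minors.

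Our proofs build on the tripod recursion of~\cite{DJMMUW} and on the use of the dual of a spanning tree in~\cite{DMW17,DHHW}. For Theorems~\ref{genus} and~\ref{framed}, we share the paths that cut the surface between two parts. The boundary of a remaining region then alternates between these parts, and the work is to keep $H$ planar despite this. Cutting a disc with many sides into pieces with few sides also appears in~\cite{KPS}, and our deletions in cubic graphs are of the kind studied in~\cite{EF}. For Theorem~\ref{kplanar}, we repeatedly remove a set after which no component sees three old parts, as in~\cite{ISW}. We find this set from a Voronoi-type decomposition like that in~\cite{MP}, around subgraphs that are kept far apart, in the spirit of~\cite{CCLMST,DHSW}.

\section{Proofs}

An \emph{$H$-partition} of a graph $G$ splits $V(G)$ into possibly empty \emph{parts}, indexed by $V(H)$, so that the ends of each edge lie in equal or adjacent parts. We identify each part with its vertex of $H$. A \emph{layering} is an $H$-partition in which $H$ is a path, and its parts are \emph{layers}.

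\begin{obs}[\cite{DJMMUW}]\label{product}
If $G$ has an $H$-partition and a layering such that each part has at most $\ell$ vertices in each layer, then $G$ is contained in $H\boxtimes P\boxtimes K_\ell$ for some path $P$.
\end{obs}

A \emph{$d$-frame} is a loopless multigraph embedded in a surface so that every face is a disc bounded by a cycle of length between 3 and $d$. A 3-frame is a \emph{triangulation}. Any loopless multigraph embedded in a surface can be extended to a triangulation of that surface by adding vertices and edges.

Let $M$ be a $d$-frame in a surface of Euler genus $g$, and let $F$ be a spanning forest of $M$ consisting of $c$ rooted trees. Each vertex counts as its own ancestor and descendant. A \emph{root path} is a path in $F$ from a vertex to its root. A set of vertices is \emph{$w$-thin} if it is covered by at most $w$ root paths.

Let $D$ be the multigraph whose nodes are the faces of $M$ and whose edges are the duals of the edges outside $F$. It has no loops. It is connected when $F$ is a tree~\cite[Lemma~11]{DMW17}, and hence in general, since $F$ extends to a spanning tree. By Euler's formula, its cycle rank is
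\[|E(D)|-|V(D)|+1=g+c-1.\]
Let $Q$ be a subgraph of $D$. A vertex or edge of $M$ is \emph{on $Q$} if it lies on a face of $Q$. An \emph{exit} of $Q$ is an edge on $Q$ that is not in $F$ and whose dual is not in $Q$.

For a vertex $v$, travel once around a thin disc containing the subtree of descendants of $v$. If $v$ has a parent, start and finish on the two sides of the edge to the parent, without crossing that edge. This gives a walk in $D$, the \emph{tour} of $v$. Its nodes are exactly the faces incident with descendants of $v$. Its edges are exactly the duals of the edges outside $F$ that are incident with descendants of $v$.

\begin{obs}\label{tour}
Let $Q$ be a subgraph of $D$, and let $v$ be an ancestor of a vertex on $Q$. Then the tour of $v$ is contained in $Q$, or $v$ is an ancestor of an end of an exit of $Q$.
\end{obs}

Indeed, the tour visits $Q$. If it is not contained in $Q$, then it uses an edge outside $Q$ that is incident with a node of $Q$.

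We first work towards Theorems~\ref{genus}--\ref{framed}, and for these $F$ is a spanning tree $T$ with root $r$. We assign vertices to parts gradually. The set of assigned vertices always contains $r$ and is closed under taking ancestors. The \emph{colour} of a vertex is the part containing its nearest assigned ancestor.

A \emph{patch} is a subtree $Q$ of $D$ such that both ends of every exit of $Q$ are assigned. Gluing the faces of $Q$ along the edges dual to $E(Q)$ gives a polygon. Its \emph{corners} are copies of vertices of $M$, and its \emph{sides} are copies of exits and of edges of $T$. A side is \emph{marked} if its ends have different colours. The \emph{word} of $Q$ is the cyclic sequence of the colours of its corners, with consecutive repetitions merged, read in either direction. A \emph{subword} is obtained by deleting letters and merging again.

Let $u$ be an unassigned ancestor of a vertex on a patch $Q$. No descendant of $u$ is assigned, so the tour of $u$ lies in $Q$ by Observation~\ref{tour}. This has two consequences.
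\begin{itemize}
\item[(P1)] Assigning $u$ changes no colour on a patch that shares no face with $Q$. So disjoint patches can be processed independently.
\item[(P2)] The corners that are copies of descendants of $u$ form an interval of the boundary of the polygon. This is because the tour meets all these corners, and each of its steps stays at a corner or moves along a side that is a copy of an edge of $T$.
\end{itemize}

\begin{lem}\label{split}
Let $Q$ be a patch whose word has length $n$, and let $X$ be a part, possibly empty. There is a non-empty set $\Phi$ of at most $\max\{n-2,1\}$ faces of $Q$ with the following property. After adding to $X$ all unassigned ancestors of vertices on faces in $\Phi$, each component of $Q-\Phi$ is a patch of one of three kinds, where $I$ and $J$ denote original colours of $Q$:
\begin{itemize}
\item[(i)] its word is a subword of $IX$;
\item[(ii)] it contains one originally marked side of $Q$, whose ends had colours $I$ and $J$, and its word is a subword of $IJX$;
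\item[(iii)] its word is a subword of $IXJX$.
\end{itemize}
At most $\max\{n-3,0\}$ components are of kind (iii), and if $n=4$ then $I$ and $J$ in (iii) are opposite letters of the word of $Q$. If $n=2$, then at most one component is of kind (ii).
\end{lem}

\begin{proof}
If $n\leq2$, let $\Phi$ consist of one face, which contains a marked side if $n=2$. If $n\geq3$, attach a new leaf to $Q$ for each of the $n$ marked sides, at the face containing that side. Let $Q_0$ be the smallest subtree containing these leaves, and let $\Phi$ be the set of nodes of degree at least 3 in $Q_0$. Then $1\leq|\Phi|\leq n-2$.

Consider a component $Q'$ of $Q-\Phi$, with $p\geq1$ edges to $\Phi$ and with $q$ marked sides. We claim that $p+q\leq2$. This is clear if $n\leq2$. If $n\geq3$, then either $Q'$ avoids $Q_0$ and $(p,q)=(1,0)$, or $Q'$ meets $Q_0$ in a path of nodes of degree 2 and $p+q=2$. Say that $Q'$ is of kind (i), (ii) or (iii) when $(p,q)$ is $(1,0)$, $(1,1)$ or $(2,0)$ respectively. Since $Q$ is a tree, at most $|\Phi|-1$ components are of kind (iii). The assertion for $n=2$ follows from the choice of $\Phi$.

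Each exit of $Q'$ is an exit of $Q$ or lies on a face in $\Phi$, so $Q'$ becomes a patch. The boundary of its polygon consists of $p$ sides shared with faces in $\Phi$, alternating with $p$ arcs of the boundary of $Q$. An arc may be a single corner. No inner corner of an arc belongs to a face in $\Phi$, since the faces at such a corner form a path in $Q$ between two faces of $Q'$.

The vertices whose colour is set to $X$ are the descendants of the newly assigned vertices. By (P2), their copies form a union of intervals, each containing a corner of a face in $\Phi$. So on each arc, only an initial segment and a final segment are recoloured. Originally the arcs of $Q'$ contained $q$ marked sides in total, which gives the stated words.

Finally, suppose that $n=4$ and $Q'$ is of kind (iii). At least two marked sides lie beyond each of its two edges to $\Phi$, hence exactly two. So its two arcs correspond to opposite letters.
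\end{proof}

A graph whose vertices are parts \emph{serves} a face if all vertices of that face are assigned and the parts containing them form a clique. A graph is \emph{$ABC$-good} if it has treewidth at most 3 and can be embedded in the plane with the triangle $ABC$ bounding the outer face.

The next lemma handles a patch whose boundary alternates many times. Its idea is to process several patches in parallel with the same sequence of parts, while ensuring that their total weight never grows.

\begin{lem}\label{patch}
Let $(n,w)=(2,1)$, or let $n\geq4$ and $w=3n$. Let $Q$ be a patch whose word has length at most $n$ and whose colours are among three parts $A,B,X$. Then the unassigned vertices on $Q$ can be split into a $dw$-thin set, which is added to $X$, and new $dw$-thin parts, so that all faces of $Q$ are served by an $ABX$-good graph whose other vertices are the new parts.
\end{lem}

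\begin{proof}
Fix $n$ and $w$. We prove the lemma together with the following statement, by induction on the total number of faces.
\begin{itemize}
\item[$(\ast)$] Suppose we are given disjoint patches, each with word $ABC$ (\emph{weight} 1) or $ACBC$ (\emph{weight} 2), of total weight at most $w$. Then the unassigned vertices on them can be split into new $dw$-thin parts, so that all their faces are served by an $ABC$-good graph whose other vertices are the new parts.
\end{itemize}
If no patches are given, then the triangle $ABC$ satisfies $(\ast)$. By (P1), the inductive calls below do not interfere with each other.

For the lemma, apply Lemma~\ref{split} to $Q$ and $X$. This adds a $dw$-thin set to $X$. Each resulting component with three colours has word $ABX$ or $AXBX$. Their total weight is at most $n+2(n-3)\leq w$ if $n\geq4$, and at most 1 if $n=2$. So $(\ast)$ gives an $ABX$-good graph $H_0$ serving these components, and $H_0$ also serves $\Phi$.

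For $(\ast)$, create a new part $X$ and apply Lemma~\ref{split} to each given patch with this same $X$. For each patch, $|\Phi|$ is at most its weight, so $X$ is $dw$-thin. Consider the resulting components with three colours.
\begin{itemize}
\item A patch with word $ABC$ yields at most one component with each of the words $ABX$, $ACX$ and $BCX$.
\item A patch with word $ACBC$ yields at most two components with word $ACX$, at most two with word $BCX$, and at most one with word $AXBX$ or $ABX$. Indeed, a component of kind (iii) has $\{I,J\}=\{A,B\}$ or $I=J=C$, and in the latter case it has at most two colours.
\end{itemize}
So for each of the triples $ABX$, $ACX$ and $BCX$, the components with these three colours have total weight at most $w$. Apply $(\ast)$ to each triple. Draw the complete graph on $A,B,C,X$ with $X$ inside the triangle $ABC$, and insert the three good graphs in its inner faces. The result $H_0$ is $ABC$-good, and it serves the three-coloured components and all the sets $\Phi$.

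In both cases, it remains to treat each component $Q'$ with at most two colours. Its word has length at most 4. If $w=1$, then kind (iii) does not occur and the length is at most 2. So the length is at most $n$. Choose an edge $IJ$ of $H_0$ whose ends include the colours of $Q'$, and create a new empty part $X'$. By induction, the lemma gives an $IJX'$-good graph serving $Q'$, in which $X'$ and all other new parts are $dw$-thin. Glue this graph to $H_0$ along $IJ$, inside an inner face incident with $IJ$. This preserves goodness.
\end{proof}

We now come to the main step for Theorems~\ref{genus} and~\ref{framed}. Put $c_3=\frac34$, and $c_d=1$ for $d\geq4$.

\begin{lem}\label{main}
Let $M$ be a $d$-frame in a surface of Euler genus $g$, with a rooted spanning tree $T$. Then $V(M)$ can be split into $(c_dg+O(d^2))$-thin parts so that some planar graph of treewidth at most $3$ serves every face.
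\end{lem}

\begin{proof}
We first choose a connected subgraph $D'$ of $D$ with treewidth at most 2, a spanning tree $T^*$ of $D'$, and a set $Z_0$ of vertices. Recall that $D$ has cycle rank $g$.

If $d\geq4$, let $D'=T^*$ be a spanning tree of $D$, and let $Z_0$ consist of the ends of its $g$ exits.

If $d=3$, start with $D$ and repeatedly delete a node of current degree 3 whose deletion leaves the graph connected. Let $D'$ be the final graph, and let $Z_0$ be the set of vertices on the $s$ deleted faces. Each deletion lowers the cycle rank by 2, so $D'$ has cycle rank $g-2s$ and $|Z_0|\leq3s\leq\frac32g$. Every block of $D'$ with an edge is a single edge or a cycle. Otherwise some node would have all three of its edges in one block and could still be deleted. So $D'$ has treewidth at most 2. Let $T^*$ be any spanning tree of $D'$.

In both cases $|Z_0|\leq2c_dg$, and every exit of $D'$ has both ends in $Z_0$. Moreover, no ancestor of a vertex in $Z_0$ has its tour contained in $D'$. Define the \emph{load} of a face of $D'$ to be the number of exits of $T^*$ on it. The total load is $2g$ if $d\geq4$, and at most $3s+2(g-2s)\leq2g$ if $d=3$.

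Let $t=80d$. There is a set $\Psi$ of at most $3t$ nodes such that each component of $D'-\Psi$ has load at most $2g/t$. This is the usual separator argument. In a rooted tree-decomposition of width at most 2, take a lowest bag such that the remaining nodes in it and below it have load more than $2g/t$. Put that bag in $\Psi$, discard these nodes, and repeat. There are fewer than $t$ rounds.

For each component $Q^+$ of $D'-\Psi$, choose a spanning tree $Q$ that includes all edges of $T^*$ in $Q^+$. Each exit of $Q$ is an exit of $T^*$ or is dual to an edge of $D'$ from $Q^+$ to $\Psi$. Each node of $\Psi$ sends at most three edges of $D'$ to $Q^+$, since $D'$ is a tree or has maximum degree at most 3. So the polygon of $Q$ has at most
\[b:=2g/t+9t\]
sides that are exits.

Let $Z$ consist of $r$, the set $Z_0$, and the vertices on faces in $\Psi$. Split $Z$ into two halves, with $r$ in the first. Let $Z_1$ be the set of ancestors of vertices in the first half, and let $Z_2$ be the set of all other ancestors of vertices in $Z$. Both sets are $(c_dg+O(d^2))$-thin. For each $Q$, let $X_Q$ be the set of ancestors of ends of exits of $Q$ that lie outside $Z_1\cup Z_2$. This set is $2b$-thin.

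Every exit of $Q^+$ has both ends in $Z$. By Observation~\ref{tour}, if a vertex outside $Z_1\cup Z_2$ is an ancestor of a vertex on $Q^+$, then its tour lies in $Q^+$. Hence the sets $X_Q$ are pairwise disjoint. Take $Z_1$, $Z_2$ and the sets $X_Q$ as the initial parts. Then each $Q$ is a patch whose colours are among $Z_1,Z_2,X_Q$.

We claim that the word of $Q$ has length at most $9b$. A marked side that is not an exit is a copy of an edge of $T$ from an assigned vertex $y\neq r$ to a parent in a different part. This vertex $y$ is an ancestor of an end of an exit of $Q$. For $y\in X_Q$ this holds by definition. Otherwise $y$ is an ancestor of a vertex in $Z\setminus\{r\}$, so its tour is not contained in $D'-\Psi$, and Observation~\ref{tour} applies. Thus all such edges lie on at most $2b$ root paths. Starting from $r$, each of these paths runs through $Z_1$, then $Z_2$, then $X_Q$, and so has at most two such edges. Each edge gives at most two sides. Hence there are at most $b+8b$ marked sides, as claimed.

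Apply Lemma~\ref{patch} to each $Q$ with $n=\floor{9b}$ and $(A,B,X)=(Z_1,Z_2,X_Q)$. The new parts and the enlarged parts $X_Q$ are $28db$-thin, and
\[28db=\tfrac7{10}g+O(d^2)\leq c_dg+O(d^2).\]
Glue the resulting good graphs along the edge $Z_1Z_2$. This gives a planar graph of treewidth at most 3 that serves the faces of every $Q$. It serves all other faces too, since their vertices lie in $Z$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{genus} and~\ref{framed}]
It suffices to consider $M^{(d)}$ for a $d$-frame $M$. For Theorem~\ref{genus}, extend the graph to a triangulation and take $d=3$. For Theorem~\ref{framed}, place a new vertex in each face of length 2 or more than $d$, and join it to the vertices of that face.

Let $T$ be a breadth-first spanning tree of $M$ with root $r$. Lemma~\ref{main} gives an $H$-partition of $M^{(d)}$ with $H$ planar of treewidth at most 3. Put $v$ in layer $j$ if $\floor{\operatorname{dist}_M(r,v)/\floor{d/2}}=j$. This is a layering of $M^{(d)}$, since two vertices on a common face are at distance at most $\floor{d/2}$ in $M$. Each root path has at most $\floor{d/2}$ vertices in each layer. Now apply Observation~\ref{product}.
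\end{proof}

For Theorem~\ref{orientable} we use the following form of a theorem of Xuong~\cite{Xuong}. If a connected multigraph has an embedding in an orientable surface with exactly one face, which is a disc, then it has a spanning tree such that the remaining edges can be split into pairs with a common end.

\begin{proof}[Proof of Theorem~\ref{orientable}]
Extend the graph to a triangulation $M$ of the surface, and let $T$ be a breadth-first spanning tree. The graph $D$ has cycle rank $2h$, and its complement in the surface is a disc containing $T$. So Xuong's theorem gives a spanning tree $T^*$ of $D$ and $h$ pairs of remaining edges. Choose a common end of each pair, and let $\Phi$ be the set of chosen nodes. They are leaves of $T^*$, since $D$ has maximum degree at most 3. So $D-\Phi$ is a tree.

Let the first part $Z$ be the set of ancestors of vertices on faces in $\Phi$. Then $Z$ is $3h$-thin, and $D-\Phi$ is a patch whose only colour is $Z$. Apply Lemma~\ref{patch} with $(n,w)=(2,1)$, with $A=Z$, and with $B$ and $X$ empty. All parts other than $Z$ are 3-thin. The result follows from Observation~\ref{product}, with layers given by distance from the root.
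\end{proof}

We turn to Theorem~\ref{kplanar}, where the forest $F$ will change from step to step. For a set $C$ of vertices of a graph $M$, write $N_M(C)$ for the set of vertices outside $C$ that have a neighbour in $C$. We identify components with their vertex sets.

\begin{lem}\label{strips}
Let $M$ be a triangulation of a surface of Euler genus at most $g$, and let $F$ be a spanning forest of $M$ consisting of $c$ rooted trees. There is a union $Y$ of at most $\max\{6(g+c)-9,0\}$ root paths such that for each component $C$ of $M-Y$:
\begin{itemize}
\item[(a)] $N_M(C)$ is covered by at most four root paths contained in $Y$;
\item[(b)] $C\cup N_M(C)$ meets at most two trees of $F$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mu\leq g+c-1$ be the cycle rank of $D$. If $\mu=0$, then $c=1$ and we take $Y=\emptyset$. Otherwise, repeatedly delete nodes of degree 1 from $D$. The remaining graph has all degrees 2 or 3, and it has exactly $2\mu-2$ nodes of degree 3. Let $\Phi$ be the set of these nodes, or a single node of the remaining cycle if $\mu=1$. Then $|\Phi|\leq2\mu-1$, and each component of $D-\Phi$ is a tree with at most two edges to $\Phi$. Let $Y$ be the union of the root paths of the vertices on faces in $\Phi$.

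Let $C$ be a component of $M-Y$. The tour of each vertex of $C$ avoids $\Phi$, and the tours of adjacent vertices share a face. So all these tours lie in one component $Q$ of $D-\Phi$, and every vertex of $C\cup N_M(C)$ is on $Q$. The tour of each $y\in N_M(C)$ meets $\Phi$, so $y$ is an ancestor of an end of an exit of $Q$ by Observation~\ref{tour}. There are at most two exits, and they lie on faces in $\Phi$. This proves (a).

For (b), suppose that the vertices on $Q$ meet at least two trees of $F$, and let $F_1$ be any one of them. Let $E_1$ be the set of edges of $M$ with exactly one end in $F_1$. These edges are not in $F$, and every face has an even number of them. So their duals split into cycles of $D$. The boundaries of the faces of $Q$ form a connected graph, so some edge of $E_1$ is on $Q$, and one of these cycles meets $Q$. Since $Q$ is a tree with at most two edges to $\Phi$, it has exactly two such edges, and the cycle uses both. Thus a fixed exit of $Q$ has an end in every tree that meets the vertices on $Q$. So there are at most two such trees.
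\end{proof}

Fix a $(g,k)$-planar drawing of a graph $G$. We may assume that no edge crosses itself. Make each crossing a vertex, and extend the result to a triangulation $M$. Each edge of $G$ becomes a path in $M$ with at most $k$ internal vertices, all of them crossings. Each crossing lies on two such paths. Let $\Gamma$ be the graph formed by the crossings and the edges of these paths that join two crossings. The \emph{$\Gamma$-distance} to a set means the distance in $\Gamma$ to the crossings in that set, which may be infinite.

Let $T$ be a breadth-first spanning tree of $M$ with root $r$. Put $v\in V(G)$ in layer $j$ if $\floor{\operatorname{dist}_M(r,v)/(k+1)}=j$. This is a layering of $G$. Let $m=16k+7$ and $\ell=6(g+m)(16k+4)$, which is the value in Theorem~\ref{kplanar}.

Let $R\subseteq V(G)$ be non-empty, and let $A_1,A_2,A_3$ be disjoint, possibly empty sets with union $N_G(R)$. Let $\widehat R$ consist of $R$ and all crossings on edges of $G$ with an end in $R$. Say that $(R;A_1,A_2,A_3)$ is \emph{guarded} if there are disjoint sets $W_1,W_2,W_3\subseteq V(M)\setminus\widehat R$, with union $W$, such that:
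\begin{itemize}
\item[(G1)] the graphs $M[W_1]$, $M[W_2]$, $M[W_3]$ have at most $m$ components in total, called \emph{walls};
\item[(G2)] crossings in different sets $W_i$ are at distance at least $2k$ in $\Gamma$;
\item[(G3)] each $a\in A_i$ either lies in $W_i$, or lies outside $W$ and is adjacent in $M$ to a crossing at $\Gamma$-distance at most $k-1$ from $W_i$.
\end{itemize}

In the next lemma, the new walls stop short of the old ones in order to preserve (G2). The few vertices affected by the resulting gaps are added to the walls individually. Each new region keeps at most two old walls, so the number of walls stays bounded.

\begin{lem}\label{step}
If $(R;A_1,A_2,A_3)$ is guarded, then there is a non-empty set $X\subseteq R$, with at most $\ell$ vertices in each layer, that has the following property. For each component $R'$ of $G[R\setminus X]$ there are distinct $i,j$ such that $N':=N_G(R')$ is contained in $A_i\cup A_j\cup X$, and $(R';A_i\cap N',A_j\cap N',X\cap N')$ is guarded.
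\end{lem}

\begin{proof}
Let $U$ be the set of crossings outside $W$ at $\Gamma$-distance at most $2k-1$ from $W$. Define a rooted spanning forest $F$ of $M$ as follows.
\begin{itemize}
\item In each wall, take a rooted spanning tree.
\item The parent of $x\in U$ is a neighbour in $\Gamma$ at smaller $\Gamma$-distance from $W$.
\item The parent of $a\in N_G(R)\setminus W$ is a crossing given by (G3). It lies in $U\cup W$.
\item All other vertices are \emph{ordinary} and keep their parents from $T$. If $r$ is ordinary, then it is a root.
\end{itemize}
A root path of $F$ consists of four consecutive pieces, each possibly empty: a subpath of a root path of $T$ made of ordinary vertices (the \emph{stem}), one vertex of $N_G(R)\setminus W$, a path in $\Gamma$ with at most $2k-1$ vertices, all in $U$ (the \emph{tail}), and a path in a wall. The forest has at most $m+1$ trees, each containing at most one wall. Moreover:
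\begin{itemize}
\item[$(\dagger)$] If $a\in A_i$, then the tree containing $a$ contains a wall of $W_i$. Either $a$ is in this wall, or $a\notin W$ and the parent of $a$ is at $\Gamma$-distance at most $k-1$ from this wall.
\end{itemize}
Indeed, if $a\notin W$, then its parent is within $\Gamma$-distance $k-1$ of $W_i$. By (G2) it is further from the other two sets, and from there $F$ follows a shortest path in $\Gamma$ to $W$.

Say that $y\in V(M)$ \emph{captures} $v\in R$ if $y=v$, or if $y$ is a crossing on an edge of $G$ incident with $v$. Each $y$ captures at most four vertices, all within distance $k$ of $y$ in $M$. Vertices of $W\cup N_G(R)$ capture nothing, since they lie outside $\widehat R$. Consecutive vertices of a tail lie on a common edge of $G$. So a tail meets at most $2k$ edges of $G$, and its vertices capture at most $4k$ vertices.

Let $Y$ be given by Lemma~\ref{strips}. It is a union of at most $6(g+m)-3$ root paths. Choose any $v_0\in R$, and let $X$ consist of $v_0$ and all vertices captured by vertices of $Y$. A stem has at most one vertex at each distance from $r$, so at most $3k+1$ of its vertices capture a vertex in a given layer. Hence each root path contributes at most $4(3k+1)+4k=16k+4$ vertices of $X$ to each layer. So $X$ has at most $\ell$ vertices in each layer.

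Let $R'$ be a component of $G[R\setminus X]$. The set $\widehat{R'}$ is connected in $M$, and it avoids $Y$ by the definition of $X$. So it lies in a component $C$ of $M-Y$, and $N'\subseteq C\cup N_M(C)$. By Lemma~\ref{strips}(b), the set $C\cup N_M(C)$ meets at most two trees of $F$. Choose distinct $i,j$ such that the walls in these trees belong to $W_i$ or $W_j$. Let $W_i'\subseteq W_i$ and $W_j'\subseteq W_j$ be the corresponding unions of these at most two walls. Since $N'\subseteq N_G(R)\cup X$, property $(\dagger)$ gives $N'\subseteq A_i\cup A_j\cup X$.

By Lemma~\ref{strips}(a), at most four root paths in $Y$ cover $N_M(C)$. Let $W_X$ consist of the vertices of their stems, the vertices captured by their tails, and $v_0$. We check that $W_i',W_j',W_X$ have the required properties.

All vertices of $R$ are ordinary, so all vertices of $W_X$ are ordinary. Hence $W_X$ avoids $W$, $U$ and $N_G(R)$, and the three sets are disjoint. They avoid $\widehat{R'}$, because $\widehat{R'}\subseteq\widehat R$ and $W_X\subseteq Y\cup X$. They induce at most $2+4+4\cdot4k+1=m$ components in total, which gives (G1). Since $W_X$ avoids $W\cup U$, its crossings are at $\Gamma$-distance at least $2k$ from $W$, which gives (G2).

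For vertices of $A_i\cap N'$ and $A_j\cap N'$, condition (G3) follows from $(\dagger)$ and the fact that $W_X$ avoids $N_G(R)$.

Finally, let $a\in X\cap N'$ with $a\notin W_X$. Then $a\notin W$, and $a\neq v_0$ is captured by a vertex of $Y$. If $a$ were in $N_M(C)$, then it would be an ordinary vertex of one of the four root paths, and so would lie in $W_X$. Thus $a\in C$, and some edge $e$ of $G$ incident with $a$ has a crossing in $Y$. Let $y$ be the first such crossing along $e$ from $a$. Then $y\in N_M(C)$, so $y$ lies on one of the four root paths. It captures $a$, so it lies on a stem or a tail. Since $a\notin W_X$, it lies on a stem, and so $y\in W_X$. The first crossing along $e$ from $a$ is adjacent to $a$ in $M$ and is at distance at most $k-1$ from $y$ in $\Gamma$. This gives (G3) for $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kplanar}]
We prove the following for every guarded $(R;A_1,A_2,A_3)$, by induction on $|R|$. The graph $G[R\cup N_G(R)]$ has an $H$-partition in which $A_1,A_2,A_3$ are pairwise adjacent parts, every other part has at most $\ell$ vertices in each layer, and $H$ has treewidth at most 3.

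Take $X$ from Lemma~\ref{step}, and start with the complete graph on $A_1,A_2,A_3,X$. Apply the induction hypothesis to each component $R'$ of $G[R\setminus X]$. Glue the resulting graph on by identifying its three prescribed parts with the corresponding $A_i$, $A_j$ and $X$. This preserves treewidth at most 3. Every edge of $G[R\cup N_G(R)]$ has an end in some $R'$ or has both ends in $A_1\cup A_2\cup A_3\cup X$. So we obtain the required partition.

The tuple $(V(G);\emptyset,\emptyset,\emptyset)$ is guarded, with $W=\emptyset$. The theorem now follows from Observation~\ref{product}.
\end{proof}

\end{document}
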